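\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}

\title{Sphere decomposition for finite groups of mapping classes via thin cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bregman and Tshishiku proved that a finite group of mapping classes of a closed,
oriented, reducible 3-manifold leaves some essential, filling sphere system invariant
up to isotopy. We give a short direct proof. An uncrossing argument in a Cayley graph
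produces an invariant tree, and tubing spheres together turns the tree into a sphere
system. The proof needs neither the fixed point theorem of Hensel--Kielak nor
generators for the automorphism group of a free product.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $M$ is a closed, connected, oriented 3-manifold, and $\Mod(M)$ consists of
the isotopy classes of its diffeomorphisms, including those that reverse orientation.
By Meeks--Yau \cite{MY}, a finite group acting smoothly on a reducible $M$ preserves an
essential, filling sphere system. This note gives a simpler proof of the counterpart for
mapping classes, which is the main theorem of \cite{BT}.

\begin{thm}[Bregman--Tshishiku]\label{thm:main}
Suppose that $M$ is reducible and that $G<\Mod(M)$ is finite. Then $M$ contains an
essential, filling sphere system $S$ such that $g(S)$ is isotopic to $S$ for every
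diffeomorphism $g$ whose class lies in $G$.
\end{thm}

A \emph{sphere system} is a finite union of disjoint embedded 2-spheres. It is
\emph{essential} if none of them bounds a ball. It is \emph{filling} if cutting $M$
along it and capping off with balls leaves only irreducible manifolds. As in \cite{BT},
the system we find has no two \emph{parallel} components, that is, no two that cobound
a copy of $S^2\times[0,1]$.

\subsection{A motivation (removing the machinery)}

The proof in \cite{BT} has two halves. The first obtains a $G$-invariant tree by quoting
a fixed point theorem of Hensel--Kielak \cite{HK} for the outer space of a free product.
That theorem rests on relative versions of the theorems of Stallings and of
Karrass--Pietrowski--Solitar. The second half realizes the tree by spheres. It factors
an automorphism of $\pi_1M$ into Fouxe-Rabinovitch generators and treats slides, factor
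automorphisms and permutations separately. This is delicate because
$\Homeo(M)\to\Out(\pi_1M)$ need not be onto.

We keep the division into halves and replace both. The tree is built from scratch in
Section~\ref{sec:cuts}, with no relative splitting theorem and no accessibility theorem.
It is realized in Section~\ref{sec:spheres} by repeating a single move, and no
automorphism is ever factored or realized by a homeomorphism. We quote only the
classical facts in Section~\ref{sec:background}.

\subsection{\boldmath Case study: $M=(S^1\times S^2)^{\#n}$}

Here is the idea when $\pi_1M=F_n$ with $n\ge2$. The automorphisms of $F_n$ lying over
$G$ form a finite extension $E$ of $F_n$. Each lift of a standard sphere to $\wt M$ cuts
$E$ in two, but the $E$-translates of these cuts may cross. We weigh cuts in an
$E$-invariant way, and call a cut thin if it cannot be assembled from lighter ones. Thin
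cuts never cross, so they give a tree with an action of $E$. The standard cuts can be
assembled from thin ones, which forces $F_n$ to act freely on this tree. Finally, we tube
together parallel copies of the standard spheres until their dual tree is the one we
have built.

For general $M$ there is one more point: a torsion element of $\pi_1M$ may fix an edge.
We show that all such edges can simply be collapsed.

\subsection{Sources of the ideas}

The route from an invariant tree to an invariant sphere system is that of \cite{BT},
following Hatcher \cite{Hat}, and the compactness argument for
Proposition~\ref{prop:spheres}(b) is taken from \cite{BT}. Passing to the extension $E$
is standard; see \cite{Cul,HK}.

Lemma~\ref{lem:thin} is a form of a theorem of Dicks--Dunwoody \cite[II.2.20]{DD}. We
prove it in the manner of Bowditch and Dunwoody \cite[8.1]{Bow} (see also \cite{Dic}),
with a variant of Bergman's norm \cite{Ber}, and we shorten the finiteness step by using
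triangles as in Dunwoody's theory of tracks \cite{Dun85}. The tree of a non-crossing
family is due to Dunwoody \cite{Dun79}; we describe it as Sageev does \cite{Sag}. The
tubing move is Stallings' binding tie \cite{Sta65}, or dually his fold \cite{Sta83}.
For $(S^1\times S^2)^{\#n}$, a related passage from trees to spheres is sketched in
\cite[Lem.~2]{AS}, and a different proof of Theorem~\ref{thm:main} is in \cite{HOP}.

What this note adds is the observation that these tools, with one collapse, are enough
for every $M$. The fixed point theorem of \cite{HK} is more general than ours, since it
does not assume finite presentability.

\subsection{Section outline}

Section~\ref{sec:background} lists the results we quote. Section~\ref{sec:cuts} is pure
group theory and constructs the invariant tree. Section~\ref{sec:spheres} passes from
trees to spheres and contains the proof of Theorem~\ref{thm:main}.

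\paragraph{Computational resource disclosure.} This note was written by a language
model. No step relies on machine computation.

\section{Recollection of classical results}\label{sec:background}

Call a group \emph{indecomposable} if it is neither $\Z$ nor a free product of two
nontrivial groups; the trivial group counts. A \emph{free splitting} of a group $\Gamma$
is a tree with a $\Gamma$-action in which no nontrivial element maps an edge to itself.
It is a \emph{Grushko tree} if its vertex stabilizers are indecomposable, and it is
\emph{minimal} if it has no proper invariant subtree. We use three standard results.

\begin{enumerate}
\item[(A)] \emph{Trees} \cite[Ch.~I]{Ser}, \cite[\S7]{Bas}. In a free splitting, a
subgroup fixes a vertex if it is indecomposable or has a bounded orbit. A nontrivial
subgroup fixes at most one vertex. If $\Gamma$ is finitely generated and fixes no
vertex, then there is a unique minimal invariant subtree; it has finitely many orbits of
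edges and no leaves.

\item[(B)] \emph{Prime decomposition, Kneser's conjecture and the Poincar\'e conjecture}
\cite[Chs.~3, 5, 7]{Hem}, \cite{MT}. Filling sphere systems exist. A closed orientable
3-manifold is irreducible if and only if its fundamental group is indecomposable, and
$S^1\times S^2$ is the only one with fundamental group $\Z$.

\item[(C)] \emph{Laudenbach's theorem} \cite{Lau73}, \cite[V.4.2]{Lau74}; see also
\cite[Thm.~2.2]{HW}. Let $S,S'\subset M$ be essential sphere systems, neither with two
parallel components. If there is a bijection between their components under which
corresponding spheres are homotopic, then $S$ and $S'$ are isotopic.
\end{enumerate}

The preimage in $\wt M$ of a sphere system $S$ has a dual tree $T_S$, with a vertex for
each complementary region and an edge for each sphere. It is a free splitting of
$\pi_1M$ with finitely many orbits of edges. Its vertex stabilizers are the fundamental
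groups of the capped-off pieces of $M$. So by (B),
\begin{equation}\label{eq:filling}
S\text{ is filling}\iff T_S\text{ is a Grushko tree.}
\end{equation}

\section{Thin cuts and an invariant tree}\label{sec:cuts}

The goal of this section is the following fixed point statement.

\begin{prop}\label{prop:tree}
Let $\Gamma$ be a finitely presented, normal subgroup of finite index in a group $E$.
Suppose that $\Gamma$ has a Grushko tree $T_0$ with finitely many orbits of edges. Then
$\Gamma$ has a Grushko tree $T$ on which the action extends to $E$.
\end{prop}

\subsection{Thin cuts}

The group $E$ is finitely presented, so it has a locally finite simplicial Cayley graph
$X$ in which every cycle is a mod 2 sum of triangles. (Start from a finite presentation,
and take as generators all nontrivial elements of a ball containing the relator loops.)
Let $d$ be the distance in $X$.

For $A\subset E$, write $A^*$ for its complement and $\delta A$ for the set of edges
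joining $A$ to $A^*$. Call $A$ a \emph{cut} if $\delta A$ is finite. The cuts form a
Boolean algebra, on which $E$ acts by left translation. The \emph{weight} of a cut is the
sequence of integers
\[
w(A)=(w_1(A),w_2(A),\dots),\qquad
w_n(A)=\#\{(x,y)\in A\times A^*: d(x,y)=n\}.
\]
Each term is finite because $X$ is locally finite, and $w_1(A)=|\delta A|$. We add
weights termwise and compare them lexicographically. A cut is \emph{thin} if it does not
lie in the Boolean subalgebra generated by the strictly lighter cuts. In particular
$\varnothing$ and $E$ are not thin. Weight and thinness are unchanged by translation and
by complementation.

Two cuts $A,B$ \emph{cross} if the four \emph{corners} $A\cap B$, $A\cap B^*$,
$A^*\cap B$, $A^*\cap B^*$ are nonempty. In that case
\begin{equation}\label{eq:corners}
w(A\cap B)+w(A^*\cap B^*)<w(A)+w(B).
\end{equation}
Indeed, a pair of points contributes equally to the two sides unless one point lies in
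$A\cap B^*$ and the other in $A^*\cap B$. Such pairs exist, and they contribute only to
the right side.

\begin{lem}\label{lem:thin}
\textup{(a)} Every cut is a Boolean combination of thin cuts.
\textup{(b)} No two thin cuts cross.
\end{lem}

\begin{proof}
(a) Call the exceptions \emph{bad}, and suppose that there are some. Let $k$ be the least
value of $w_1$ on a bad cut, and let $A$ be any bad cut with $w_1(A)=k$.

We claim that the edges of $\delta A$ form a connected subgraph. If not, split $\delta A$
into nonempty sets $F_1,F_2$ with no vertex in common. A triangle contains zero or two
edges of $\delta A$, and any two of its edges share a vertex. So $F_i$ has an even number
of edges in every triangle, hence in every cycle, and therefore $F_i=\delta A_i$ for some
cut $A_i$. The symmetric difference $A_1\triangle A_2$ has coboundary $\delta A$, so it is
$A$ or $A^*$. Neither $A_i$ is bad, as $w_1(A_i)<k$. Then $A$ is not bad either, which
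proves the claim.

Up to translation, $X$ has finitely many connected subgraphs with $k$ edges. So the bad
cuts with $w_1=k$ have finitely many weights, and there is a lightest bad cut. It cannot
be a Boolean combination of lighter cuts, since these are not bad. Thus it is thin, which
is absurd.

(b) Suppose that thin cuts $A,B$ cross, with $w(A)\le w(B)$. Each of $A,A^*,B,B^*$ is
thin and is the union of two corners, so it is no heavier than one of those two corners.
Apply this to $B$. After swapping $A$ and $A^*$ if necessary, $w(A\cap B)\ge w(B)$. By
\eqref{eq:corners}, the corner $A^*\cap B^*$ is then strictly lighter than $A$, and hence
than $B$. Applying the same observation to $A^*$ and $B^*$ gives
\[
w(A^*\cap B)\ge w(A)\qquad\text{and}\qquad w(A\cap B^*)\ge w(B).
\]
This contradicts \eqref{eq:corners} for the pair $A,B^*$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tree}}

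\emph{Step 1: replace the edges of $T_0$ by thin cuts.}
Since $\Gamma$ acts freely on $E$, there is a $\Gamma$-equivariant map $p$ from $E$ to the
vertices of $T_0$. Let $e_1,\dots,e_r$ represent the orbits of edges of $T_0$, and let
$A_i\subset E$ be the preimage of one side of $e_i$. Then $A_i$ is a cut: $X$ has finitely
many $\Gamma$-orbits of edges $xy$, and the segment $\gamma[p(x),p(y)]$ contains $e_i$ for
only finitely many $\gamma\in\Gamma$.

By Lemma~\ref{lem:thin}(a), the $A_i$ are Boolean combinations of finitely many thin cuts
$B_1,\dots,B_s$. Let $\cN$ consist of the $E$-translates of the $B_j$ and their
complements. For $x,y\in E$ put
\[
\nu(x)=\{B\in\cN: x\in B\},\qquad m(x,y)=|\nu(x)\setminus\nu(y)|.
\]
The number $m(x,y)$ is finite, because only finitely many translates of $\delta B_j$ meet
a given path from $x$ to $y$. We claim that there is a constant $C$ with
\begin{equation}\label{eq:lip}
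d_{T_0}(p(x),p(y))\le C\,m(x,y)\qquad\text{for all }x,y\in E.
\end{equation}
If $\gamma e_i$ lies on $[p(x),p(y)]$, then $\gamma A_i$ separates $x$ from $y$, so some
$\gamma B_j$ does too. The nonempty finite set $\delta B_j$ has a finite stabilizer, say of
order $c_j$, so $\gamma B_j$ separates $x$ from $y$ for at most $c_j\,m(x,y)$ elements
$\gamma$. Hence \eqref{eq:lip} holds with $C=r\sum_jc_j$.

\medskip\noindent
\emph{Step 2: the tree dual to $\cN$.}
We recall this construction for completeness. A vertex of $T_1$ is a subset
$v\subset\cN$ that contains exactly one member of each complementary pair, whose members
intersect pairwise, and that differs from $\nu(1)$ by a finite set. For example, each
$\nu(x)$ is a vertex. Join two vertices if they differ in just one pair $\{B,B^*\}$, and
label the edge by that pair. The group $E$ acts on $T_1$, and $\nu$ is equivariant.

Given vertices $v\ne v'$, let $B\in v\setminus v'$ be minimal under inclusion. No other
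member of $v$ is contained in $B$, since it would miss $B^*\in v'$ and so lie in
$v\setminus v'$. Exchanging $B$ for $B^*$ therefore turns $v$ into another vertex. It
follows that $T_1$ is connected, with distance $|v\setminus v'|$.

The endpoints of an edge labelled $\{B,B^*\}$ must select from every other pair a member
that meets both $B$ and $B^*$. By Lemma~\ref{lem:thin}(b) there is at most one such member,
so an edge is determined by its label. A closed path uses each label an even number of
times. Hence $T_1$ is a tree. Subdivide its edges, so that $E$ inverts none of them.

\medskip\noindent
\emph{Step 3: collapse.}
Suppose that $\Lambda<\Gamma$ fixes a vertex of $T_1$. Then $m(1,\lambda)$ is bounded for
$\lambda\in\Lambda$, so $\Lambda$ fixes a vertex of $T_0$ by \eqref{eq:lip} and (A).
Consequently there is a $\Gamma$-equivariant map $\phi$ from the vertices of $T_1$ to those
of $T_0$.

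Obtain $T$ from $T_1$ by collapsing every edge with nontrivial $\Gamma$-stabilizer. This
is a free splitting of $\Gamma$, and $E$ acts on it because $\Gamma$ is normal. The two
endpoints of a collapsed edge have the same image under $\phi$, since a nontrivial element
fixes at most one vertex of $T_0$. So $\phi$ descends to the vertices of $T$.

Let $v\in T$ be a vertex with stabilizer $\Gamma_v\ne1$. Then $\Gamma_v$ is contained in
the indecomposable group $\Gamma_{\phi(v)}$. By (A) the latter fixes a vertex of $T$, which
can only be $v$. Thus $\Gamma_v=\Gamma_{\phi(v)}$ is indecomposable, and $T$ is a Grushko
tree. \qed

\section{From trees to sphere systems}\label{sec:spheres}

From now on $\Gamma=\pi_1M$, acting on $\wt M$ by deck transformations.

\begin{prop}\label{prop:spheres}
\textup{(a)} Every minimal free splitting $T$ of $\Gamma$ is equivariantly isomorphic to
$T_S$ for some sphere system $S\subset M$.

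\textup{(b)} An equivariant isomorphism $T_S\cong T_{S'}$ matches each component of $S$
with a homotopic component of $S'$.
\end{prop}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $M=S^1\times S^2$, take $S=\{*\}\times S^2$. Any diffeomorphism carries $S$ to a
generator of $\pi_2M\cong\Z$, so (C) applies.

Otherwise $\Gamma$ is a nontrivial free product by (B). Its center is trivial, so we may
identify it with its group of inner automorphisms. Let $E<\Aut(\Gamma)$ be the preimage of
the image of $G$ in $\Out(\Gamma)$. Apply Proposition~\ref{prop:tree}, with $T_0$ dual to
any filling system, to get a Grushko tree $T$ on which $E$ acts.

The group $\Gamma$ fixes no vertex of $T$, as it is not indecomposable. Pass to the minimal
$\Gamma$-invariant subtree, and erase the vertices of valence two that have trivial
$\Gamma$-stabilizer. Some vertices survive because $\Gamma\not\cong\Z$. Both operations are
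canonical and $\Gamma$ is normal in $E$, so $E$ still acts. The stabilizers of points do not
change, so $T$ is still a Grushko tree.

By Proposition~\ref{prop:spheres}(a) we may identify $T$ with $T_S$ for some $S$, and $S$
is filling by \eqref{eq:filling}. A component of $S$ bounding a ball would cut off a finite
subtree of $T$, and so produce a leaf. Hence $S$ is essential. Similarly, two parallel
components would enclose a finite subtree attached to the rest of $T$ by two edges. Its
vertices would have valence two and trivial stabilizer, so there is no such pair.

Now let $g$ represent an element of $G$, and lift it to $\tilde g:\wt M\to\wt M$. The
automorphism $\theta(\gamma)=\tilde g\gamma\tilde g^{-1}$ of $\Gamma$ lies in $E$. The
isomorphisms
\[
\tilde g:T_S\to T_{g(S)}\qquad\text{and}\qquad\theta:T_S\to T_S
\]
both conjugate the action of $\gamma$ to that of $\theta(\gamma)$. Therefore
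$\tilde g\circ\theta^{-1}:T_S\to T_{g(S)}$ is $\Gamma$-equivariant. By
Proposition~\ref{prop:spheres}(b) and (C), the systems $S$ and $g(S)$ are isotopic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spheres}]
\textbf{(a) Existence.}
Consider pairs $(S,f)$, where $S$ is a sphere system and $f:T_S\to T$ is an equivariant map
sending each edge onto an edge. To see that there is one, start with a filling system
$\Sigma$. The vertex stabilizers of $T_\Sigma$ are indecomposable, so by (A) there is an
equivariant map $f$ from the vertices of $T_\Sigma$ to those of $T$. Replace the sphere
dual to each edge $uv$ by $d_T(f(u),f(v))$ parallel copies, possibly none, and extend $f$
along geodesics.

Choose a pair $(S,f)$ in which $S$ has the fewest components. The map $f$ is onto because
$T$ is minimal. Suppose that it is not injective. Then it is not locally injective, so there
are distinct edges $e_1=vv_1$ and $e_2=vv_2$ with $f(e_1)=f(e_2)$. They lie in different
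orbits, since an element taking $e_1$ to $e_2$ would preserve the edge $f(e_1)$. Their
spheres therefore project to distinct components $\sigma_1,\sigma_2$ of $S$.

Join the spheres of $e_1$ and $e_2$ by a path in the region dual to $v$. After a small
perturbation, the path projects to an embedded arc in $M$ that meets $S$ only at its
endpoints. Tube together parallel copies of $\sigma_1$ and $\sigma_2$ along this arc. The
result is a sphere $\sigma$ disjoint from $S$, and $\sigma\cup\sigma_1\cup\sigma_2$ bounds a
three-holed 3-sphere.

Adding $\sigma$ to $S$ changes the dual tree as follows, equivariantly. The edges $e_1,e_2$
are detached from $v$ and attached to a new trivalent vertex $c$ with trivial stabilizer,
and an edge dual to $\sigma$ joins $c$ to $v$. Keep $f$ on the old vertices, and set
$f(c)=f(v_1)=f(v_2)$. The new edge $vc$ then maps onto an edge of $T$, while $e_1$ and $e_2$
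map to a point. So $f$ descends to the tree obtained by deleting $\sigma_1$ and $\sigma_2$.
This gives a pair with one sphere fewer, a contradiction. Hence $f$ is an isomorphism.

\medskip\noindent
\textbf{(b) Uniqueness.}
Identify both trees with $T$. Let $q,q':\wt M\to T$ be the equivariant collapse maps of the
two systems, so that their lifted spheres are the preimages of midpoints of edges. Fix an
edge $e$, and let $H\subset T$ be one of the closed halves bounded by its midpoint. Then
$D=q^{-1}(H)$ and $D'=q'^{-1}(H)$ are bounded by the spheres $s$ and $s'$ dual to $e$.

Take a compact set $K\subset\wt M$ whose translates cover $\wt M$, and a finite subtree
$L\subset T$ containing $q(K)\cup q'(K)$. If $\gamma K$ meets $D\triangle D'$, then
$\gamma L$ meets both $H$ and its complement, so it contains $e$. This happens for only
finitely many $\gamma$. Thus the indicator functions of $D$ and $D'$ agree outside a compact
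set, and their coboundaries define the same class in $H^1_c(\wt M;\Z)$. These coboundaries
are Poincar\'e dual to $s=\partial D$ and $s'=\partial D'$. So $[s]=[s']$ in
$H_2(\wt M;\Z)$, which is $\pi_2\wt M$ by the Hurewicz theorem. The images of $s$ and $s'$
in $M$ are therefore homotopic.
\end{proof}

\end{document}
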